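\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mypara}[1]{\medskip \noindent {\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}

\begin{document}
\title{Hardness of $k$-Connected Directed Steiner Tree\\ in Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $k$-connected Directed Steiner Tree ($k$-DST) we are given a digraph with arc costs, a root $r$ and $q$ terminals. We seek a cheapest subgraph that has $k$ arc-disjoint paths from $r$ to each terminal. For $k=1$, planarity changes the problem. In planar digraphs there is an $O(\log q)$-approximation \cite{FM23}, the cut LP has a polylogarithmic integrality gap \cite{CJKZZ24}, and even Directed Steiner Forest has a polylogarithmic approximation \cite{CJ25}. If the root and the terminals share a face, the problem can be solved exactly \cite{EMV87}.

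We show that none of this extends to arbitrary connectivity. Planar $k$-DST is hard to approximate within $q^{\delta}$ for an absolute constant $\delta>0$, and within $2^{\log^{1-\eps}n}$ for every $\eps>0$, under the usual assumptions for randomized reductions. The second bound equals the one known for general digraphs \cite{CLNV14}. We also show that the cut LP has a polynomial integrality gap. All three bounds hold when the root and the terminals share a face and zero-cost arcs already provide connectivity $k-1$. The main step uses convexity in the planar dual to let arbitrarily many planar networks cross without interacting.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A network that has to withstand failures needs several disjoint paths between the nodes it serves. In Survivable Network Design we are given a graph with edge costs and a connectivity requirement for each pair of vertices, and we look for a cheapest subgraph that has the required number of edge-disjoint paths for every pair. Steiner Tree and Steiner Forest are special cases with requirements at most $1$. In \emph{undirected} graphs, large requirements are no obstacle: the whole family has a $2$-approximation \cite{Jain01}.

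We study \emph{directed} graphs, and the simplest demand pattern. An instance of $k$-connected Directed Steiner Tree ($k$-DST) consists of a digraph $G$ with non-negative arc costs, a root $r$, terminals $t_1,\dots,t_q$ and an integer $k$. A subgraph is feasible if it contains $k$ arc-disjoint $r$-$t_i$ paths for every $i$, and we want one of minimum cost. The case $k=1$ is Directed Steiner Tree (DST). Solving a minimum-cost flow problem for each terminal gives a $q$-approximation. In general digraphs this is nearly optimal \cite{LCLZ22}, and the problem is hard to approximate within $2^{\log^{1-\eps}n}$ \cite{CLNV14}. The latter bound also holds for Directed Steiner Forest (DSF), where several source-sink pairs must each be joined by one path \cite{DK99}.

Recent work has shown that \emph{planar} digraphs escape such bounds. Friggstad and Mousavi \cite{FM23} gave an $O(\log q)$-approximation for planar DST. Chekuri et al.\ \cite{CJKZZ24} bounded the integrality gap of its cut LP by $O(\log^2 q)$. Chekuri and Jain \cite{CJ25} then obtained an $O(\log^6 q)$-approximation for planar DSF with $q$ pairs, and asked whether generalizations of these problems are tractable in planar digraphs as well. The answer is positive for group and polymatroid demands \cite{CJKZZ24}, and for length constraints with some slack \cite{CJ26,HHJK26}. We prove that it is negative for higher connectivity.

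Call an instance of $k$-DST a \emph{one-face instance} if $G$ has a planar embedding in which the root and all terminals lie on a common face. For $k=1$ these instances are solvable in polynomial time \cite{EMV87}. Below, $n$ is the number of arcs.

\begin{theorem}
\label{thm:main}
There is a constant $\delta>0$ for which the following hold for one-face instances of $k$-DST.
\begin{enumerate}
\item[(i)] For every sufficiently large constant $q$, there is no polynomial-time $q^{\delta}$-approximation for instances with at most $q$ terminals, unless $\NP=\ZPP$.
\item[(ii)] For every $\eps\in(0,1)$, there is no polynomial-time $2^{\log^{1-\eps}n}$-approximation, unless $\NP\subseteq\mathsf{ZPTIME}(n^{\mathrm{polylog}\,n})$.
\end{enumerate}
Both statements hold even if every cost is $0$ or $1$ and the arcs of cost $0$ contain $k-1$ arc-disjoint paths from the root to each terminal.
\end{theorem}

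The same construction gives an unconditional bound for the cut LP.

\begin{theorem}
\label{thm:gap}
The integrality gap of the cut LP on one-face instances of $k$-DST is $n^{\Omega(1)}$.
\end{theorem}

We know of no earlier super-constant hardness for planar $k$-DST. Since $k$-DST is a special case of directed Survivable Network Design, that problem has no polylogarithmic approximation in planar digraphs either.

\begin{remark}[Scope]
The connectivity $k$ in our instances is polynomial in $n$, so the theorems say nothing about fixed $k$. In particular, we do not settle the question of \cite{CJ25} whether planar DSF has a constant-factor approximation.
\end{remark}

\subsection{Technical Overview and Outline}

The reductions for general digraphs rely on \emph{padding} \cite{KKL04,CLNV14,LCLZ22}. Each terminal receives $k-1$ free paths, and these occupy the arcs that its last path is not supposed to use. The padding arcs run to the terminal from all over the graph, so they destroy planarity. Turning the crossings into vertices would allow paths to switch from one arc to another.

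We work with cuts instead. In the planar dual, a cut becomes a path and its capacity becomes a length. To raise the connectivity of a terminal from $k-1$ to $k$, we must lengthen all shortest dual paths of a certain kind. Shortest paths can cross without creating new shortest paths, as straight lines in the plane do. We therefore give each terminal its own slope and its own plane network, called a \emph{strand}, whose edges all have roughly that slope. The strands cross freely and share a set of marked points. We call this a \emph{slope system} (Definition~\ref{def:system}). A set of marked points is \emph{blocking} if it meets every source-sink path of every strand.

The first step of the proof, in Section~\ref{sec:embed}, shows that planar $k$-DST can express every slope system.

\begin{theorem}
\label{thm:embed}
Given a slope system of size $B$ with $q$ strands, we can construct in time $B^{O(1)}$ a one-face instance of $k$-DST with $q$ terminals and costs in $\{0,1\}$ such that:
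\begin{enumerate}
\item[(a)] the arcs of cost $0$ contain $k-1$ arc-disjoint paths from the root to each terminal;
\item[(b)] $\opt$ equals the minimum size of a blocking set;
\item[(c)] the optimum of the cut LP is at most the value of any fractional blocking set.
\end{enumerate}
\end{theorem}

A convex choice of lengths ensures that a dual path with the endpoints of strand $i$ is shortest only if it stays in that strand. A triangular grid of free arcs lets terminal $t_i$ select these endpoints, which is why one root suffices.

The second step, in Section~\ref{sec:hard}, shows that small blocking sets are hard to find. A series-parallel strand is blocked exactly when a monotone formula is true. However, a strand runs from left to right, so all variables on one side of an OR gate must precede all variables on the other side. Label Cover constraints do not respect any such order. We obtain formulas that do by substituting Vertex Cover into itself $d$ times. We then place random formulas of this kind on random lines of a grid. Write $\vc(\Gamma)$ for the vertex cover number of a graph $\Gamma$.

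\begin{theorem}
\label{thm:hard}
Let $\Gamma$ be a regular graph with $m$ vertices and at least one edge, and let $p,d$ be positive integers. A randomized algorithm running in time $(pm)^{O(d)}$ outputs an integer $H$ and a slope system of size $(pm)^{O(d)}$ with $2^{11}(2p)^{2d}$ strands, with the following properties.
\begin{enumerate}
\item[(a)] There is always a blocking set of size at most $2H(p\cdot\vc(\Gamma))^d$, and a fractional blocking set of value at most $2H(pm/2)^d$.
\item[(b)] Let $\beta,\gamma>0$ be such that every set of fewer than $\beta$ vertices leaves at least a $\gamma$ fraction of the edges of $\Gamma$ uncovered. Suppose $\theta:=(p-\lceil 4/\gamma\rceil)\beta$ is positive. Then with probability at least $2/3$, every blocking set has more than $H\theta^d/2$ points.
\end{enumerate}
\end{theorem}

Section~\ref{sec:proofs} combines the two steps. Apart from textbook facts, the only outside result we use is the hardness of Vertex Cover in cubic graphs.

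\subsection{Related Work}

\mypara{$k$-DST in general digraphs:} Cheriyan et al.\ \cite{CLNV14} proved the $2^{\log^{1-\eps}n}$ bound by adapting the padding technique of Kortsarz, Krauthgamer and Lee \cite{KKL04}. In terms of the number of terminals, Laekhanukit \cite{Lae14} proved hardness $q^{1/4-\eps}$, and Liao et al.\ \cite{LCLZ22} improved this to $\Omega(q/\log q)$. Their reductions let one terminal check many disjoint constraints at once, and so does ours. On the positive side, $2$-DST has a polylogarithmic approximation in quasi-polynomial time \cite{GL17}, and $k$-DST is solvable in polynomial time when every non-root vertex is a terminal \cite{FT89}.

\mypara{Planar digraphs:} The algorithms of \cite{FM23,CJKZZ24,CJ25,CJ26,HHJK26} all recurse on the path separators of Thorup \cite{Tho04}. Of these results, \cite{CJ25} is closest to the question studied here, since it shows that planarity removes a $2^{\log^{1-\eps}n}$ lower bound. Theorem~\ref{thm:main} shows that it does not remove the same lower bound for $k$-DST.

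\mypara{Techniques:} The correspondence between planar cuts and dual shortest paths is classical; see Hassin \cite{Has81}. Convexity is a standard way to obtain unique shortest paths, for example in lower bounds for distance preservers \cite{CE06}. Finding a smallest satisfying assignment of a monotone formula is known to be hard within $2^{\log^{1-\eps}n}$ when there is no order restriction \cite{ABMP01,DS04}. Amplifying a gap by recursive composition (see, e.g., \cite{HK03}) and reducing degrees by sampling constraints (see, e.g., \cite{Lae14}) are also familiar tools. To our knowledge, slope systems and their realization by planar rooted connectivity are new.

\subsection{Definitions and Notation}

We write $[j]=\{1,\dots,j\}$. Digraphs may have parallel arcs; Remark~\ref{rem:simple} removes them. For a vertex set $S$, let $\delta^-(S)$ be the set of arcs entering $S$. A \emph{$t_i$-cut} is a vertex set that contains $t_i$ but not $r$. By Menger's theorem, a subgraph is feasible if and only if at least $k$ of its arcs enter every $t_i$-cut, for every $i$. The minimum cost of a feasible subgraph is $\opt$. The \emph{cut LP} is
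\[
\min\Big\{\sum_e c(e)x_e \;:\; \sum_{e\in\delta^-(S)}x_e\ge k \text{ for all $i$ and all $t_i$-cuts } S,\quad 0\le x\le 1\Big\}.
\]
We use ``arc'' for the $k$-DST instance and ``edge'' for the auxiliary graphs, even when they are directed.

\begin{definition}[Slope system]
\label{def:system}
A \emph{slope system} consists of a finite set $U$ of \emph{marked points} in the plane, a number $X>0$, and digraphs $D_1,\dots,D_q$ called \emph{strands}. Each strand is drawn with straight edges and without crossings, though different strands may cross. For each $i\in[q]$:
\begin{enumerate}
\item[(S1)] every edge of $D_i$ is directed from left to right and has slope in $[i-\frac14,i+\frac14]$;
\item[(S2)] the only source of $D_i$ is $a_i=(-X,-iX)$, and its only sink is $b_i=(X,iX)$;
\item[(S3)] every marked point on the drawing of $D_i$ is a vertex of $D_i$ other than $a_i$ and $b_i$.
\end{enumerate}
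The system has \emph{size} $B$, for an integer $B$, if it has at most $B$ vertices and marked points in total, and all their coordinates have absolute value at most $B$ and a common denominator at most $B$.

A set $Z\subseteq U$ is \emph{blocking} if it meets every $a_i$-$b_i$ path of $D_i$, for all $i$. A \emph{fractional blocking set} is a function $z:U\to[0,1]$ whose sum along each such path is at least $1$. Its \emph{value} is $\sum_{u\in U}z(u)$.
\end{definition}

\section{From slope systems to planar digraphs}
\label{sec:embed}

Here we prove Theorem~\ref{thm:embed}. Fix a slope system of size $B$, and discard the marked points that lie on no strand. In Section~\ref{sec:lengths} we merge the strands into one plane digraph $D$ with integer lengths. In Section~\ref{sec:instance} we build the instance from the dual of $D$, and in Section~\ref{sec:cuts} we determine its small cuts.

\subsection{Making the Strands Shortest Paths}
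\label{sec:lengths}

Superimpose the strands and make every intersection point a vertex. Call the resulting plane digraph the \emph{overlay}. By (S1), edges of different strands are not parallel, so every edge of the overlay belongs to exactly one strand. A strand does not cross itself. Hence the $a_i$-$b_i$ paths of the overlay that use only edges of strand $i$ are exactly the $a_i$-$b_i$ paths of $D_i$, subdivided.

The \emph{width} of an edge is the difference between the $x$-coordinates of its ends. After scaling by the common denominator, the original coordinates are integers of absolute value at most $B^2$. By Cramer's rule, every scaled $x$-coordinate in the overlay is then a fraction with denominator at most $8B^4$. So every edge of the overlay has width at least $1/(64B^9)$ in the original scale.

Let $M=384B^9$, so that $Mw\ge 6$ for every edge width $w$. For $i\in[q]$ define the potential
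\[
\phi_i(x,y)=\big\lfloor M(2iy-i^2x)\big\rfloor .
\]
An edge $e=(u,v)$ of the overlay that belongs to strand $j$ gets length $\ell(e)=\phi_j(v)-\phi_j(u)$.

\begin{claim}
\label{claim:potential}
Let $e=(u,v)$ belong to strand $j$. Then $\ell(e)\ge 1$, and $\ell(e)\ge\phi_i(v)-\phi_i(u)+1$ for every $i\ne j$.
\end{claim}
\begin{proof}
Let $e$ have width $w$ and slope $s$. Along $e$, the function $M(2iy-i^2x)$ increases by
\[
\Delta_i=Mw(2is-i^2)=Mw\big(s^2-(s-i)^2\big).
\]
We have $|s-j|\le\frac14$ and $s\ge\frac34$, and also $|s-i|\ge\frac34$ for $i\ne j$. Therefore $\Delta_j$ and $\Delta_j-\Delta_i$ are both at least $Mw(\frac9{16}-\frac1{16})\ge3$. Rounding changes each increase by less than $1$, which gives both inequalities.
\end{proof}

Set
\[
L_i=\phi_i(b_i)-\phi_i(a_i),\qquad L=\max_i L_i,\qquad k=(L+1)(q+2).
\]
These numbers, and all lengths, are positive integers bounded by $B^{O(1)}$. We obtain $D$ from the overlay in two steps.
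\begin{itemize}
\item Stretch each marked point $u$ into an edge $(u^-,u^+)$ of length $0$, called the \emph{special edge} of $u$. The edges that entered $u$ now enter $u^-$, and those that left $u$ now leave $u^+$. Both ends keep the potentials of $u$.
\item Add a vertex $\sigma$ on the far left and a vertex $\tau$ on the far right. For each $i\in[q]$, add an edge $(\sigma,a_i)$ of length $(L+1)i+L-L_i$ and an edge $(b_i,\tau)$ of length $(L+1)(q+1-i)$.
\end{itemize}
The graph $D$ is still drawn without crossings, with every edge running from left to right. Its only source is $\sigma$ and its only sink is $\tau$. An $a_i$-$b_i$ path $P$ of $D_i$ gives a $\sigma$-$\tau$ path $\widehat P$ of $D$, which uses the special edges of exactly the marked points on $P$.

\begin{lemma}
\label{lem:paths}
Let $Q$ be a $\sigma$-$\tau$ path of $D$ with first edge $(\sigma,a_i)$ and last edge $(b_j,\tau)$, where $i\ge j$. Then $\ell(Q)\ge k-1$. Equality holds if and only if $i=j$ and $Q=\widehat P$ for an $a_i$-$b_i$ path $P$ of $D_i$.
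\end{lemma}
\begin{proof}
The first and last edges have total length $(L+1)(q+1+i-j)+L-L_i$. If $i>j$, this is already at least $k$. If $i=j$, it equals $k-1-L_i$. In that case, sum the increases of $\phi_i$ along the rest of $Q$. By Claim~\ref{claim:potential}, the rest has length at least $L_i$, with equality exactly when it uses only special edges and edges of strand $i$.
\end{proof}

\subsection{The Instance}
\label{sec:instance}

Draw an auxiliary edge $e_0$ from $\sigma$ to $\tau$ below all of $D$. The faces of $D+e_0$ will be vertices of $G$. The root $r$ is the bounded face incident to $e_0$. For an edge $e$ of $D$, let $\lo(e)$ and $\hi(e)$ be the faces directly below and above it.

A \emph{free arc} has cost $0$, and a \emph{bundle} consists of $k$ parallel free arcs. For each edge $e$ of $D$ we add to $G$:
\begin{itemize}
\item $\ell(e)$ free arcs from $\lo(e)$ to $\hi(e)$;
\item one bundle from $\hi(e)$ to $\lo(e)$;
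\item if $e$ is the special edge of $u$, one arc $f_u$ of cost $1$ from $\lo(e)$ to $\hi(e)$.
\end{itemize}

It remains to add the terminals. Let $\lambda_i=\hi(\sigma,a_i)$ and $\mu_i=\hi(b_i,\tau)$, and put $\lambda_{q+1}=\mu_0=r$. The points $a_1,\dots,a_q$ appear from top to bottom, whereas $b_1,\dots,b_q$ appear from bottom to top. Hence
\[
\lo(\sigma,a_i)=\lambda_{i+1},\qquad \lo(b_i,\tau)=\mu_{i-1},
\]
and $\lambda_1=\mu_q$ is the unbounded face. Add a triangular grid of new vertices $g(i,j)$ for $1\le i\le j\le q$. Add the bundles
\[
g(i-1,j)\to g(i,j),\qquad g(i,j+1)\to g(i,j),\qquad \lambda_i\to g(i,q),\qquad \mu_j\to g(1,j)
\]
whenever both ends exist. The terminals are $t_i=g(i,i)$ for $i\in[q]$. The instance has size $B^{O(1)}$.

\begin{claim}
\label{claim:planar}
This is a one-face instance.
\end{claim}
\begin{proof}
Without the grid, and ignoring directions and multiplicities, $G$ is the plane dual of $D+e_0$ with the dual of $e_0$ deleted. The deletion merges the two faces of the dual that correspond to $\sigma$ and $\tau$. The merged face has boundary walk
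\[
r,\ \lambda_q,\dots,\lambda_1=\mu_q,\dots,\mu_1,\ r.
\]
Draw the grid inside this face. Two sides of the grid form the path $g(q,q),\dots,g(1,q),\dots,g(1,1)$. Its vertices are attached to the boundary walk in the same order, so the attaching bundles can be drawn without crossings. The third side of the grid is a staircase from $g(1,1)$ to $g(q,q)$ that passes through all terminals. It lies on the face that is closed off by $g(q,q),\lambda_q,r,\mu_1,g(1,1)$, and so does $r$.
\end{proof}

\subsection{The Small Cuts}
\label{sec:cuts}

The next two claims match the cuts that lack free arcs with the paths of the strands.

\begin{claim}
\label{claim:cut-to-path}
Let $S$ be a $t_i$-cut that is entered by fewer than $k$ free arcs. Then exactly $k-1$ free arcs enter $S$, and there is an $a_i$-$b_i$ path $P$ of $D_i$ such that $f_u\in\delta^-(S)$ for every marked point $u$ on $P$.
\end{claim}
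\begin{proof}
No bundle enters $S$. Following the grid backwards from $t_i$ shows that $\lambda_i,\mu_i\in S$. The bundles across the edges of $D$ give
\begin{equation}
\label{eq:up}
\lo(e)\in S\ \Longrightarrow\ \hi(e)\in S\qquad\text{for every edge $e$ of $D$.}
\end{equation}
Call $e$ \emph{active} if $\lo(e)\notin S$ and $\hi(e)\in S$. Since $\lambda_{q+1}\notin S$ and $\lambda_i\in S$, some edge $(\sigma,a_{i'})$ with $i'\ge i$ is active.

Consider a vertex $v\ne\sigma,\tau$ of $D$. Its incoming edges lie on its left and its outgoing edges on its right, and it has at least one of each. Crossing either group from bottom to top leads from the face below $v$ to the face above $v$. Suppose an incoming edge is active. By \eqref{eq:up}, the face below $v$ is not in $S$ and the face above $v$ is in $S$. So some outgoing edge is active too.

As $D$ is acyclic, we obtain a $\sigma$-$\tau$ path $Q$ of active edges that starts with $(\sigma,a_{i'})$. Let $(b_{j'},\tau)$ be its last edge, so that $\mu_{j'-1}\notin S$. By \eqref{eq:up}, all of $\mu_i,\dots,\mu_q$ are in $S$. Thus $j'\le i\le i'$.

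Each edge $e$ of $Q$ accounts for $\ell(e)$ free arcs entering $S$, so $\ell(Q)\le k-1$. Lemma~\ref{lem:paths} now gives $i'=j'=i$, $\ell(Q)=k-1$, and $Q=\widehat P$ for an $a_i$-$b_i$ path $P$ of $D_i$. The special edges of $Q$ are active, so their arcs enter $S$.
\end{proof}

\begin{claim}
\label{claim:path-to-cut}
For every $a_i$-$b_i$ path $P$ of $D_i$ there is a $t_i$-cut $S$ such that $\delta^-(S)$ consists of $k-1$ free arcs and the arcs $f_u$ of the marked points $u$ on $P$.
\end{claim}
\begin{proof}
The path $\widehat P$ and the edge $e_0$ form a simple closed curve that encloses $r$. Let $S$ consist of the faces outside this curve and the grid vertices $g(i',j')$ with $i'\le i\le j'$. Then $S$ is a $t_i$-cut.

The faces $\lambda_1,\dots,\lambda_i$ and $\mu_i,\dots,\mu_q$ lie outside the curve, so no bundle with its head in the grid enters $S$. An edge $e$ of $D$ has exactly one of its two faces in $S$ if and only if it lies on $\widehat P$, and then that face is $\hi(e)$. So the arcs entering $S$ are those that cross $\widehat P$ upwards. They are $\ell(\widehat P)=k-1$ free arcs and the stated arcs of cost $1$.
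\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
The instance is a one-face instance by Claim~\ref{claim:planar}. Part (a) follows from Claim~\ref{claim:cut-to-path} and Menger's theorem.

We may assume that a solution contains all free arcs. It is then described by the set $Z\subseteq U$ of points $u$ whose arc $f_u$ it contains, and it costs $|Z|$. If $Z$ is blocking, the solution is feasible by Claim~\ref{claim:cut-to-path}. If $Z$ misses a path of some strand, the solution is infeasible by Claim~\ref{claim:path-to-cut}. This proves (b).

For (c), let $z$ be a fractional blocking set. Give each free arc the value $1$ and each arc $f_u$ the value $z(u)$. By Claim~\ref{claim:cut-to-path}, this satisfies the cut LP.
\end{proof}

\section{Hard slope systems}
\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Fix $\Gamma$, $p$ and $d$. Claims that mention $\theta$ assume the hypothesis of part (b); the construction itself does not use it.

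\begin{definition}
An \emph{ordered formula} is a formula whose variables are indexed by integers, built from AND gates and binary OR gates, such that:
\begin{itemize}
\item no variable occurs twice, and
\item at each OR gate, all variables of one input are smaller than all variables of the other.
\end{itemize}
A set $Y$ of variables \emph{satisfies} the formula if it is true when exactly the variables in $Y$ are true.
\end{definition}

Section~\ref{sec:formulas} defines a distribution on ordered formulas that small sets are unlikely to satisfy. Section~\ref{sec:lines} places samples from it on lines, and Section~\ref{sec:drawing} draws them as strands.

\subsection{Amplifying Vertex Cover}
\label{sec:formulas}

Let $\Lambda=[p]\times V(\Gamma)$ with any fixed order, and order $\Lambda^j$ lexicographically. For $(s,v)\in\Lambda$, the \emph{block} $(s,v)$ consists of the tuples in $\Lambda^j$ with first entry $(s,v)$. It is an interval of the order and a copy of $\Lambda^{j-1}$.

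We define a distribution $\calF_j$ on formulas with variables in $\Lambda^j$. The set $\Lambda^0$ has one element, and $\calF_0$ always returns this variable. For $j\ge1$, the distribution $\calF_j$ returns
\[
\bigwedge_{s\in[p]}\big(F_{s,u_s}\vee F_{s,v_s}\big).
\]
Here each $u_sv_s$ is a uniformly random edge of $\Gamma$, and $F_{s,v}$ is drawn from $\calF_{j-1}$ on the block $(s,v)$. All choices are independent.

Blocks are disjoint intervals, so the formula is ordered. It has $(2p)^j$ variables. Since $\Gamma$ is regular, each element of $\Lambda^j$ occurs in it with probability $(2/m)^j$.

\begin{claim}
\label{claim:complete}
If $C$ is a vertex cover of $\Gamma$, then $([p]\times C)^j$ satisfies every formula in the support of $\calF_j$.
\end{claim}
\begin{proof}
For each $s$, one of $u_s,v_s$ is in $C$. The formula on that block is satisfied by induction.
\end{proof}

\begin{claim}
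\label{claim:sound}
If $Y\subseteq\Lambda^j$ satisfies a random formula from $\calF_j$ with probability at least $1/2$, then $|Y|\ge\theta^j$.
\end{claim}
\begin{proof}
The case $j=0$ is clear. For $j\ge1$, call a block \emph{good} if the part of $Y$ inside it satisfies a random formula from $\calF_{j-1}$ with probability at least $1/2$. By induction, a good block contains at least $\theta^{j-1}$ elements of $Y$.

Call $s\in[p]$ \emph{poor} if fewer than $\beta$ of the blocks $(s,v)$ are good. If $s$ is poor, then with probability at least $\gamma$ neither $(s,u_s)$ nor $(s,v_s)$ is good. Given such an edge, both inputs of the $s$-th OR gate are false with probability at least $1/4$. So this gate is false with probability at least $\gamma/4$, independently of the other $p-1$ gates.

If at least $\lceil4/\gamma\rceil$ indices were poor, $Y$ would satisfy the formula with probability at most $(1-\gamma/4)^{4/\gamma}\le1/e<1/2$. Hence there are at least $(p-\lceil4/\gamma\rceil)\beta=\theta$ good blocks.
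\end{proof}

\subsection{Placing Formulas on Lines}
\label{sec:lines}

Set
\[
W=(pm)^d,\qquad R=(2p)^d,\qquad q=2^{11}R^2,\qquad H=qW,\qquad U=[W]\times[2H].
\]
Identify $\Lambda^d$ with $[W]$, preserving the order. A random formula from $\calF_d$ then contains each $c\in[W]$ with probability $R/W$.

For $i\in[q]$ and $h\in[H]$, the \emph{line} $(i,h)$ is the subset $\{(c,ic+h):c\in[W]\}$ of $U$. Lines with the same slope $i$ are disjoint. For $Z\subseteq U$, let
\[
Z_{i,h}=\{c\in[W]:(c,ic+h)\in Z\}.
\]

A \emph{test} is a triple $(i,h,F)$, where $(i,h)$ is a line and $F$ is in the support of $\calF_d$. A set $Z$ \emph{passes} the test if $Z_{i,h}$ satisfies $F$. Two tests \emph{conflict} if they have the same line and their formulas share a variable. We choose a list $\mathcal T$ of tests as follows.
\begin{enumerate}
\item Sample $K=64WH$ independent tests. In each, $i$, $h$ and $F$ are independent, $i$ and $h$ are uniform, and $F$ is drawn from $\calF_d$.
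\item Discard every test that conflicts with another one.
\item For each slope $i\in[q]$ that now has no test, add an arbitrary test with that slope.
\end{enumerate}
No two tests in $\mathcal T$ conflict.

\begin{claim}
\label{claim:tests}
With probability at least $2/3$, every $Z\subseteq U$ with $|Z|\le H\theta^d/2$ fails some test in $\mathcal T$.
\end{claim}
\begin{proof}
Fix such a set $Z$. Parallel lines are disjoint, so for a random line the expectation of $|Z_{i,h}|$ is at most $|Z|/H\le\theta^d/2$. By Markov's inequality, $|Z_{i,h}|<\theta^d$ with probability at least $1/2$. By Claim~\ref{claim:sound}, $Z$ therefore fails a random test with probability at least $1/4$.

By the Chernoff bound, the probability that $Z$ fails at most $K/8$ of the sampled tests is at most $e^{-K/32}=e^{-2WH}$. There are at most $2^{2WH}$ sets $Z$. So except with probability $(2/e)^{2WH}\le1/12$, each of them fails more than $K/8$ sampled tests.

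Two independent tests have the same line with probability $1/(qH)$. Their formulas share a variable with probability at most $W(R/W)^2=R^2/W$. The expected number of discarded tests is thus at most
\[
K^2\cdot\frac{R^2}{qHW}=\frac{64R^2}{q}\,K=\frac{K}{32}.
\]
Except with probability $1/4$, fewer than $K/8$ tests are discarded. If neither exception occurs, each $Z$ fails a test that is kept.
\end{proof}

\subsection{Drawing the Strands}
\label{sec:drawing}

We first turn an ordered formula into a graph. Let $x_0<x_1$ be in $\mathbb Z+\frac12$. A \emph{ladder} on $[x_0,x_1]$ is a digraph with one linearly ordered \emph{layer} of vertices for each multiple of $\frac12$ in this interval. It must satisfy three conditions:
\begin{itemize}
\item every edge goes from one layer to the next;
\item no two edges cross with respect to the orders of the layers;
\item the first layer consists of the only source, and the last layer consists of the only sink.
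\end{itemize}

\begin{claim}
\label{claim:ladder}
Let $F$ be an ordered formula whose variables lie between $x_0$ and $x_1$. We can construct in polynomial time a ladder on $[x_0,x_1]$, together with a vertex $v_c$ in layer $c$ for each variable $c$ of $F$, such that:
\begin{enumerate}
\item[(a)] a set $Y$ of variables of $F$ satisfies $F$ if and only if $\{v_c:c\in Y\}$ meets every source-sink path;
\item[(b)] no layer has more vertices than $F$ has variables;
\item[(c)] if $F$ is an AND of formulas from the support of $\calF_d$, then every source-sink path contains exactly $2^d$ of the vertices $v_c$.
\end{enumerate}
\end{claim}
\begin{proof}
For a single variable $c$, take a path and let $v_c$ be its vertex in layer $c$.

For an AND gate, build the ladders of its inputs on $[x_0,x_1]$. Identify their sources, identify their sinks, and stack their other layers in a fixed order. A set meets all source-sink paths if and only if it does so in every input.

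For an OR gate, choose $x'\in\mathbb Z+\frac12$ that separates the variables of the two inputs. This is possible because $F$ is ordered. Build the two ladders on $[x_0,x']$ and $[x',x_1]$, and identify the sink of the first with the source of the second. A set meets all source-sink paths if and only if it does so in at least one input.

Parts (a) and (b) follow by induction. For (c), a path through an AND gate passes through one input, and a path through an OR gate passes through both.
\end{proof}

Now let $(i,h)$ be a line that has a test in $\mathcal T$. Let $F_{i,h}$ be the AND of the formulas of all its tests. These formulas share no variables, so $F_{i,h}$ is ordered. Take its ladder on $[\frac12,W+\frac12]$.

We draw the ladder very close to the line. In layer $x$, let $j_x$ be the position of $v_x$ in the order of the layer if $x$ is a variable of $F_{i,h}$, and let $j_x=0$ otherwise. Positions start at $1$. Place the $j$-th vertex of layer $x$ at
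\[
\Big(x,\ ix+h+\frac{j-j_x}{16W}\Big),
\]
and draw the edges straight. The last term is the \emph{offset} of the vertex. It has absolute value at most $1/16$, and it is zero exactly for the vertices $v_c$. In particular, $v_c$ is placed at the marked point $(c,ic+h)$.

Let $X=W+4H+5$. The strand $D_i$ consists of the ladders of all lines of slope $i$ that have a test, an edge from $a_i=(-X,-iX)$ to the source of each of these ladders, and an edge from each of their sinks to $b_i=(X,iX)$.

\begin{claim}
\label{claim:system}
The strands $D_1,\dots,D_q$ and the set $U$ form a slope system of size $W^{O(1)}$. A set $Z\subseteq U$ is blocking if and only if it passes every test in $\mathcal T$.
\end{claim}
\begin{proof}
The drawing preserves the order of each layer, so no ladder crosses itself. Ladders with the same slope lie in disjoint strips. The edges at $a_i$ meet only at $a_i$ and lie to the left of the ladders, and the situation at $b_i$ is symmetric. Thus $D_i$ has no crossings. It contains at least one ladder, so (S2) holds.

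An edge of a ladder has width $1/2$, and the offsets of its ends differ by at most $1/8$. Its slope is therefore within $1/4$ of $i$. An edge at $a_i$ or $b_i$ has width at least $4(H+1)$, and the function $y-ix$ changes by at most $H+1$ along it. This proves (S1).

The only points of $D_i$ whose $x$-coordinate is in $[W]$ are ladder vertices. Such a vertex has an integer $y$-coordinate only if its offset is zero. So the marked points on $D_i$ are exactly the vertices $v_c$ of its ladders, and (S3) holds.

All coordinates are multiples of $1/(16W)$. Their magnitudes and the number of vertices are $W^{O(1)}$, because $R\le W$. Finally, an $a_i$-$b_i$ path of $D_i$ is a source-sink path of one ladder together with two end edges. The last statement therefore follows from Claim~\ref{claim:ladder}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Output $H$ and the slope system of Claim~\ref{claim:system}. The construction takes time $W^{O(1)}=(pm)^{O(d)}$.

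Let $C$ be a minimum vertex cover of $\Gamma$. By Claim~\ref{claim:complete}, the set $([p]\times C)^d\times[2H]\subseteq U$ passes every test. It is therefore blocking, and it has $2H(p\cdot\vc(\Gamma))^d$ points. By Claim~\ref{claim:ladder}(c), the constant function $2^{-d}$ is a fractional blocking set. Its value is $2HW/2^d=2H(pm/2)^d$. This proves (a). Part (b) follows from Claims~\ref{claim:tests} and~\ref{claim:system}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}}
\label{sec:proofs}

We start from the APX-hardness of Vertex Cover in cubic graphs, in its gap form.

\begin{theorem}[\cite{AK00,CC06}]
\label{thm:vc}
There is a constant $\eta>0$ such that, given a cubic graph $\Gamma$ and an integer $\kappa$, it is NP-hard to distinguish $\vc(\Gamma)\le\kappa$ from $\vc(\Gamma)\ge(1+\eta)\kappa$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
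Let $(\Gamma,\kappa)$ be as in Theorem~\ref{thm:vc}, where $\Gamma$ has $m$ vertices. A cubic graph has $3m/2$ edges and $\vc(\Gamma)\ge m/2$, so we may assume $\kappa\ge m/2$. Put
\[
\beta=(1+\eta/2)\kappa,\qquad \gamma=\eta/6,\qquad \rho=1+\eta/4 .
\]
Suppose $\vc(\Gamma)\ge(1+\eta)\kappa$. A set of fewer than $\beta$ vertices then leaves more than $\eta\kappa/2$ edges uncovered, since adding one end of each uncovered edge gives a vertex cover. This is at least a $\gamma$ fraction of the edges.

Fix a constant $p$, depending only on $\eta$, with $(p-\lceil4/\gamma\rceil)(1+\eta/2)\ge\rho p$. Then $\theta\ge\rho p\kappa$. For any $d$, Theorems~\ref{thm:hard} and~\ref{thm:embed} produce in time $m^{O(d)}$ a one-face instance with $2^{11}(2p)^{2d}$ terminals, of the restricted form in the statement, such that:
\begin{itemize}
\item if $\vc(\Gamma)\le\kappa$, then $\opt\le2H(p\kappa)^d$;
\item if $\vc(\Gamma)\ge(1+\eta)\kappa$, then $\opt>\frac{\rho^d}{4}\cdot2H(p\kappa)^d$ with probability at least $2/3$.
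\end{itemize}
A $(\rho^d/4)$-approximation would distinguish the two cases, and it would never err in the first. It remains to choose $d$.

For (i), let $d$ be the largest integer with $2^{11}(2p)^{2d}\le q$. Let $\delta=\log\rho/(3\log(2p))$. Then $\rho^d/4\ge q^\delta$ for all sufficiently large $q$. Since $d$ is a constant, a $q^\delta$-approximation gives $\NP\subseteq\mathsf{coRP}$, and hence $\NP=\ZPP$.

For (ii), let $d=\lceil\log^{1/\eps}m\rceil$. The reduction runs in quasi-polynomial time, and $\log n=O(d\log m)=O(d^{1+\eps})$. Thus $\log^{1-\eps}n=O(d^{1-\eps^2})=o(d)$, and $2^{\log^{1-\eps}n}\le\rho^d/4$ for large $m$. So an approximation of this quality gives quasi-polynomial algorithms for $\NP$ that never reject a yes-instance. As in (i), the standard self-reduction turns these into zero-error algorithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $\Gamma=K_4$. Any two vertices leave one of the six edges uncovered, so we can use $\beta=3$ and $\gamma=1/6$. With $p=144$ we have $\theta=360$ and $pm/2=288$. By Theorems~\ref{thm:hard} and~\ref{thm:embed}, for every $d$ there is a one-face instance with $n=2^{O(d)}$ arcs whose LP optimum is at most $2H\cdot288^d$ and whose integral optimum exceeds $H\cdot360^d/2$. The ratio is at least $(5/4)^d/4=n^{\Omega(1)}$.
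\end{proof}

\begin{remark}[Simple digraphs and unit costs]
\label{rem:simple}
Suppose the instance has $N$ free arcs. Subdivide each free arc once, replace each arc of cost $1$ by a path with $2N$ arcs, and give every arc cost $1$. The result is a simple one-face instance whose optimum lies between $2N\cdot\opt$ and $2N(\opt+1)$. So parts (i) and (ii) of Theorem~\ref{thm:main} also hold for the problem of minimizing the number of arcs.
\end{remark}

\begin{remark}[Strong connectivity]
The root and the terminals share a face, so we can add a bundle from each terminal to $r$ and keep the graph planar. These arcs enter no $t_i$-cut. With them, a subgraph is feasible if and only if it has $k$ arc-disjoint paths in both directions between any two of $r,t_1,\dots,t_q$. The same hardness therefore holds for making a given set of vertices $k$-arc-strongly connected in a planar digraph.
\end{remark}

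\section{Conclusion}

The polylogarithmic approximations for planar DST and DSF do not extend to arbitrary connectivity, even with one root and all terminals on one face. Several questions remain.

First, our exponent $\delta$ is small, while the best upper bound is the trivial ratio $q$. In general digraphs this ratio is nearly tight \cite{LCLZ22}. Is it nearly tight in planar digraphs, or does the left-to-right order of planar cuts allow a ratio $q^{1-\Omega(1)}$?

Second, our instances distinguish connectivity $k$ from $k-1$ for a large $k$. It would be interesting to know whether a polylogarithmic ratio, independent of $k$, becomes possible when only $(1-\eps)k$ paths are demanded of the algorithm.

Finally, the construction uses large $k$ to keep the strands apart, and so it gives no information about planar DST or DSF themselves. Deciding whether they have constant-factor approximations in polynomial time needs different ideas.

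\end{document}
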